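\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{{\mathbb R}}
\newcommand{\CD}{\overline{CD}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\done}[1]{\hfill$\Box_{#1}$\medskip}

\begin{document}
\title{Which function algebras are equilevel?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Equilevel algebras are the limits of the subalgebras of $C^\infty(S^1,\R)$
defined by chord diagrams. Vassiliev introduced them to stratify and resolve
the space of singular knots. He asked whether they are closed under
intersection, and whether they include all subalgebras defined by conditions
on finitely many jets. We prove that both answers are positive in
codimensions $k\le 6$ and negative in every codimension $k\ge7$. We determine
all $r$ and $n$ for which the first-order algebra of a generic $r$-fold point
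in $\R^n$ is equilevel, and find singular knots in $\R^3$ that lie in no
smallest equilevel algebra. Nevertheless, the proposed resolution of the
discriminant has acyclic fibers.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Chord diagrams, jet algebras, and two problems}
Put $E=C^\infty(S^1,\R)$. A diagram of $k$ chords $\{x_i,\tilde x_i\}$ with
$2k$ distinct endpoints defines the subalgebra
$\{f\in E: f(x_i)=f(\tilde x_i),\ i=1,\dots,k\}$. The limits of such
subalgebras among the subspaces of codimension $k$ are the {\em equilevel
algebras} of \cite{V}. They form a compact semialgebraic variety $\CD_k$ of
dimension $2k$.

Call a subalgebra of $E$ a {\em jet algebra} if it contains the constants and
all functions that vanish to a sufficiently high order on some finite set.
Equilevel algebras are jet algebras, and so are their finite intersections.
In \cite[\S~2.3]{V}, Vassiliev asks whether the intersection of two equilevel
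algebras is equilevel and, more generally, whether all jet algebras are
equilevel. We solve both problems in every codimension.

\begin{theorem}\label{main}
1. Every jet algebra of codimension at most $6$ is equilevel.

2. For every $k\ge7$ there are two equilevel algebras of codimension $k-1$
whose intersection has codimension $k$ and is not equilevel.
\end{theorem}

In \cite{V} the orders of vanishing are required to have sum $2k$. Our
counterexamples meet this requirement, and statement 1 does not need it.
Statement 1 is proved in \S~\ref{six}. Geometrically, it says that a real
curve singularity with real branches and $\delta\le6$, of any embedding
dimension, splits into $\delta$ real crossings of an abstract curve.

\subsection{Multiple points}
Let $a=(a_1,\dots,a_r)$ be distinct points of $S^1$, and let $V\subset\R^r$
be a subspace of dimension $n$. The {\em first-order algebra}
$$F(a,V)=\{f: f(a_1)=\dots=f(a_r),\ (f'(a_1),\dots,f'(a_r))\in V\}$$
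has codimension $2r-1-n$. Vectors $v_1,\dots,v_r$ spanning $\R^n$ define the
subspace $V=\{(\ell(v_1),\dots,\ell(v_r)):\ell\in(\R^n)^*\}$. The algebra
$F(a,V)$ then describes an $r$-fold point whose branches have velocities
$v_i$.

\begin{theorem}\label{mult}
1. If $n\le3$ or $n\ge r-1$, then all algebras $F(a,V)$ are equilevel.

2. If $4\le n\le r-2$, then $F(a,V)$ is not equilevel for all pairs $(a,V)$
outside a semialgebraic subset of positive codimension.
\end{theorem}

The case $n=r-1$ is in \cite[\S~4.2]{V}. The theorem is proved in
\S~\ref{lines}.
\medskip

\noindent{\it Proof of Theorem \ref{main}(2).} Take $r=k-1$, $n=k-3$, and a
generic pair $(a,V)$. Write $V$ as the intersection of two hyperplanes $V'$
and $V''$. Then $F(a,V)=F(a,V')\cap F(a,V'')$, and Theorem \ref{mult} applies
to all three algebras. \done{\ref{main}(2)}

Thus the first obstruction is a sextuple point in $\R^4$.

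\subsection{Singular knots and the discriminant resolution}
We say that an algebra {\em contains} a map $\kappa:S^1\to\R^n$ if it
contains all its coordinate functions. In \cite{V}, singular knots in $\R^3$
are classified by the deepest equilevel algebras containing them. One might
hope, in view of Theorem \ref{mult}(1), that in this dimension one of these
algebras always lies in all the others. This is false.

\begin{theorem}\label{knot}
There are singular knots $\kappa:S^1\to\R^3$ for which the set of equilevel
algebras containing $\kappa$ has no smallest element. Among the trigonometric
polynomial maps of any sufficiently high degree, they include a semialgebraic
set of codimension $25$.
\end{theorem}

A resolution $\sigma\to\Sigma$ of the set $\Sigma$ of singular knots is
proposed in \cite[\S~1.3]{V}, as a counterpart of the one in \cite{V90}. Its
fiber $\lozenge(\kappa)$ over $\kappa$ is the topological order complex of
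the proper equilevel algebras containing $\kappa$. A smallest such algebra
would make this fiber a cone. Theorem \ref{knot} rules out that argument, but
its homological consequence survives.

\begin{theorem}\label{res}
Let $\kappa$ be a singular knot in $\R^n$ such that the equilevel algebras
containing it have bounded codimension. Then $\lozenge(\kappa)$ has the
\v Cech cohomology of a point.
\end{theorem}

Consequently, over any finite-dimensional affine space of maps on which this
codimension is bounded, the proper map $\sigma\to\Sigma$ induces an
isomorphism in cohomology with compact supports. Theorems \ref{knot} and
\ref{res} are proved in \S\S~\ref{twelve} and \ref{fibers}. They concern the
foundations of the construction. They give no new knot invariants, and do not
address whether finite-type invariants distinguish knots.

\subsection{Earlier work}
Equilevel algebras of codimension at most $3$ are classified in \cite{V}. For
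related classifications see \cite{GLTU}, \cite{St13}, and for parameter
spaces of subalgebras see \cite{Is}, \cite{Bo}. Plane curve singularities
with real branches split into $\delta$ real crossings by the theorem of
A'Campo and Gusein-Zade, see \cite{LS}.

The dimension count in Theorem \ref{mult}(2) is of the kind used by Mumford
\cite{Mu} and Pinkham \cite{Pi} to find non-smoothable curves. Such curves
already give non-equilevel jet algebras of larger codimension: for instance,
the ten lines in six-space of \cite{St25} have $\delta=13$. Deformations to
singularities with smooth branches, which we use in \S~\ref{six}, are also
studied in \cite{St25}. The induction in Theorem \ref{mult}(1) is Henneberg's
construction from rigidity theory; its use for lines in space appears in
\cite{Raz}. Theorem \ref{main} is an analog for subalgebras of the sharp bound
for smoothability of finite schemes in \cite{CEVV}.

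The sign $\Box_N$ closes the proof of statement $N$.

\section{Limits of algebras}

For subspaces of codimension $k$ in $E$, we write $F_s\to F$ if their
annihilators have bases that converge, on every function, to a basis of the
annihilator of $F$. Equivalently, $F_s\cap L\to F\cap L$ for every
finite-dimensional $L\subset E$ transversal to $F$.

We use the following facts from \cite[\S~2.2]{V}. Let $L$ be the space of
trigonometric polynomials of sufficiently high degree. Then $F\mapsto F\cap L$
identifies $\CD_k$ with a compact semialgebraic set of codimension-$k$
subspaces of $L$. The algebras of diagrams with $2k$ distinct endpoints are
dense in it. Enlarging $L$ does not change the topology. In particular,
{\em a limit of equilevel algebras is equilevel}.

\begin{lemma}\label{basic}
1. If $F$ and $G$ are equilevel and
$\codim(F\cap G)=\codim F+\codim G$, then $F\cap G$ is equilevel.

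2. An equilevel algebra of codimension $k$ lies in an equilevel algebra of
each smaller codimension.
\end{lemma}

\pf 1. Let $F_s\to F$ and $G_s\to G$ be algebras of chord diagrams. The union
of the two limit bases is linearly independent, so $F_s\cap G_s\to F\cap G$.
The algebra $F_s\cap G_s$ is defined by independent chords. Moving their
endpoints apart shows that it is equilevel.

2. Delete chords from the approximating diagrams and pass to a convergent
subsequence. \done{\ref{basic}}

Fix distinct points $a_1,\dots,a_r$ and arbitrary local coordinates $t_i$
centered at them. We construct limits in two ways.

\begin{lemma}\label{family}
Let $P_s=(P_{s,i}(t_i))$, $s\ge0$, be a continuous family of $r$-tuples of
monic polynomials with real roots, of fixed degrees $d_i$, with
$P_0=(t_i^{d_i})$. Let $\varphi_{1,s},\dots,\varphi_{l,s}$ be functions near
the points $a_i$ that tend in $C^\infty$, as $s\to0$, to functions
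$\varphi_{j,0}$ linearly independent modulo $P_0$. Let $F_s\subset E$ be the
span of the $\varphi_{j,s}$ modulo $P_s$. Then $F_s\to F_0$.
\end{lemma}

\pf Hermite interpolation identifies $E/(P_s)$ with the space of tuples of
polynomials of degrees less than $d_i$. The interpolating polynomials depend
continuously on the function and on the nodes. \done{\ref{family}}

Let $\mathcal P_d$ be the graded space of $r$-tuples $(\varphi_i(t_i))$ of
polynomials of degree at most $d$. For a subspace $N\subset\mathcal P_d$,
denote by $N^{\rm top}$ the span of the top homogeneous components of its
elements. It has the same dimension as $N$.

\begin{lemma}\label{scale}
Suppose that $k$ functionals of the form
$\varphi\mapsto\varphi_i(x)-\varphi_j(x')$, $i\ne j$, are linearly
independent on $\mathcal P_d$, with common kernel $N$. Then the functions
whose $d$-jets at $a_1,\dots,a_r$ lie in $N^{\rm top}$ form an equilevel
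algebra.
\end{lemma}

\pf Choose a basis $u_1,\dots,u_k$ of the span of the functionals such that
their lowest homogeneous components $u_j^0$ on $\mathcal P_d$ are
independent. Let $e_j$ be the degree of $u_j^0$. The $u_j^0$ vanish on
$N^{\rm top}$, so by dimension they span its annihilator. By Taylor's formula,
$$\varepsilon^{-e_j}u_j\bigl(f(\varepsilon t_1),\dots,f(\varepsilon t_r)\bigr)
\longrightarrow u_j^0(j^df)\qquad(\varepsilon\to0).$$
The functionals on the left define the algebra of $k$ independent chords.
\done{\ref{scale}}

\section{Arrangements of lines. Proof of Theorem \ref{mult}}\label{lines}

Consider parameterized lines $\gamma_i(t)=p_i+tv_i$ in $\R^n$, where the
$v_i$ span $\R^n$. An incidence $\gamma_i(x)=\gamma_j(x')$ gives a functional
as in Lemma \ref{scale}. It vanishes on the restrictions of all polynomials
on $\R^n$.

\subsection{Proof of statement 1}
If $n=0$ or $n=r$, then $F(a,V)$ is defined by independent conditions of the
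forms $f(a_i)=f(a_j)$ and $f'(a_i)=0$, so Lemma \ref{basic} applies.

In the other cases we may assume that the $v_i$ are generic, because $\CD_k$
is closed. It suffices to find lines with $2r-1-n$ incidences whose kernel
$N\subset\mathcal P_1$ has dimension $n+1$. Indeed, the functionals are then
independent, $N$ consists of the restrictions of affine functions, and
$N^{\rm top}=\R\oplus Vt$.

If $n=r-1$, the linear relation between the $v_i$ gives a closed polygon with
these directions. An element of $N$ is determined by its $r$ values at the
vertices, as required.

Let $1\le n\le3$. Start with a chain of $n$ lines in which consecutive lines
meet, at different points. For this chain $\dim N=n+1$. Place every further
line so that it meets the chain at two different points, and add these two
incidences. For $n\le2$ this is clearly possible. For $n=3$ the first and
third lines of the chain are skew, so they have a common transversal in any
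generic direction. An affine function on the new line is determined by its
two prescribed values, so $\dim N$ does not change. \done{\ref{mult}(1)}

\subsection{Proof of statement 2}
Put $k=2r-1-n$. The frontier of a semialgebraic set has smaller dimension than
the set itself \cite[Proposition 2.8.13]{BCR}. Hence the equilevel algebras
not defined by diagrams with $2k$ distinct endpoints form a set of dimension
less than $2k$. Since $r\ge3$, every equilevel algebra $F(a,V)$ belongs to
this set. But the map $(a,V)\mapsto F(a,V)$ is semialgebraic and
finite-to-one, and its source has dimension
$$r+n(r-n)=2k+(n-3)(r-n-1)-1\ge2k. \eqno{\Box_{\ref{mult}(2)}}$$

\subsection{Two second-order algebras}
We will need the following collections of pairwise non-proportional vectors:
\begin{itemize}
\item[(a)] four vectors in $\R^2$;
\item[(b)] three vectors in each of two different planes
$\Pi,\Pi'\subset\R^3$, none of them on the line $\Pi\cap\Pi'$.
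\end{itemize}
In both cases the symmetric squares satisfy exactly one relation
$\sum\lambda_iv_i^2=0$, up to a factor, and all $\lambda_i$ are nonzero.
Indeed, the squares of three pairwise non-proportional vectors of a plane form
a basis of its symmetric square. In case (b), $S^2\Pi\cap S^2\Pi'$ is spanned
by $e^2$, where $e$ spans $\Pi\cap\Pi'$, and the relation equates the two
expansions of $e^2$.

\begin{lemma}\label{second}
In cases {\rm(a)} and {\rm(b)}, for any real numbers $\mu_i$, the algebra
$$\Bigl\{f\in F(a,V):\ \sum\lambda_if''(a_i)=\sum\mu_if'(a_i)\Bigr\}$$
is equilevel.
\end{lemma}

\pf The substitution $t_i=\tau_i+c_i\tau_i^2$ adds $2c_if'(a_i)$ to
$f''(a_i)$ and preserves $f'(a_i)$. So we may assume that all $\mu_i$ vanish.

In case (a), take four lines with the given velocities and six distinct
crossings. In case (b), choose linear coordinates in which the vectors are
proportional to $(0,1,\alpha_i)$ and $(1,0,\beta_j)$. Take the lines
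$x_1=\alpha_i$ and $x_2=\beta_j$ of the surface $x_3=x_1x_2$. They have the
given directions and nine crossings.

Each line carries three different crossings, so the functionals are
independent on $\mathcal P_2$. Thus $\dim N$ is $6$ or $9$, respectively. The
space $N^{\rm top}$ contains $\R$, $Vt$, and the tuples $(Q(v_i)t_i^2)$ for
all quadratic forms $Q$. The last tuples form the hyperplane $\lambda^\perp$.
The dimensions add up to $1+2+3$ or $1+3+5$, so these three spaces exhaust
$N^{\rm top}$. Apply Lemma \ref{scale}. \done{\ref{second}}

\section{Algebras of codimension at most six. Proof of Theorem
\ref{main}(1)}\label{six}

\subsection{Reduction to local algebras}
We use induction on the codimension $k$. Call a jet algebra {\em decomposable}
if it is the intersection of two proper jet algebras whose codimensions add
up to $k$. Such an algebra is equilevel by induction and Lemma \ref{basic}.

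The {\em support} $\{a_1,\dots,a_r\}$ of a jet algebra $F$ is the support of
its annihilator. If some $f\in F$ is not constant on the support, then a
polynomial in $f$ is a nontrivial idempotent modulo an ideal contained in $F$.
This idempotent splits $F$ into two algebras with disjoint supports, so $F$ is
decomposable. We may therefore assume that all $f\in F$ satisfy
$f(a_1)=\dots=f(a_r)$.

We may also replace $F$ by the members of any family of jet algebras tending
to it. This will be done repeatedly, using Lemma \ref{family}.

\subsection{The four cases}
Let $O=\prod_i\R[[t_i]]$ be the ring of Taylor series at the points $a_i$. We
identify $F$ with its image in $O$. Let $\mathfrak m\subset F$ be the ideal of
functions vanishing on the support. A generic function $z\in\mathfrak m$ has,
at each $a_i$, the least order $e_i$ attained in $\mathfrak m$. Choose the
coordinates so that $z=\pm t_i^{e_i}$, and put $m=\sum e_i$. Then $O$ is a
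free $\R[[z]]$-module of rank $m$, and
$$F=\R+zB,\qquad B=z^{-1}\mathfrak m\subset O.$$
Here $B$ is an $\R[[z]]$-submodule with $1\in B$ and $zB\cdot B\subset B$.
Define subspaces $V_0\subset V_1\subset\cdots$ of $O/zO$ by
$$V_j=\{v\bmod z:\ z^jv\in B\},$$
and let $g_j$ be their codimensions. Then $1\in V_0$,
$V_0\cdot V_0\subset V_1$, and
$$k=m-1+g,\qquad\text{where}\quad g=\dim O/B=g_0+g_1+\cdots.$$
By Nakayama's lemma, $g_j=0$ implies $z^jO\subset B$.

If $g_0\ge2$ and $g_1\ge1$, then $g\ge3$ and $m\ge3$. Hence for $k\le6$ one of
the following holds:
\begin{itemize}
\item[I.] $g_1=0$;
\item[II.] $g_0=g_1=1$;
\item[III.] $m=3$, $g_0=2$, and $g\in\{3,4\}$;
\item[IV.] $m=4$, $g_0=2$, $g_1=1$, $g_2=0$.
\end{itemize}
A {\em splitting} of $z$ is a family $z_s\to z$ obtained by replacing each
$t_i^{e_i}$ with a monic polynomial that has $e_i$ distinct real roots tending
to $0$.

\subsection{Case I}
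Let $b_1,\dots,b_n$ represent a basis of $V_0$. Modulo $z^2$, the algebra $F$
is spanned by $1$ and the $zb_j$. Replacing $z$ by a splitting gives
first-order algebras with $m$ points and $\dim V=n$. Since $k=n+2g_0-1\le6$,
either $n\le3$ or $m-n=g_0\le1$. Theorem \ref{mult}(1) applies.

\subsection{Case II}
We will split off one chord. The module $O/B$ is cyclic of length $g\ge2$, so
$B$ is the kernel of a surjective $\R[[z]]$-linear map
$\lambda:O\to\R[z]/(z^g)$. Put
$$B'=B+z^{g-1}O=\{b:zb\in B\},\qquad S=\R[z]/(z^{g-1}).$$
Since $B\cdot B\subset B'$, the module $B'$ is a ring. Its action on
$O/B'\simeq S$ gives a surjection $B'\to S$. The kernel
$\mathfrak c=\{b:bO\subset B'\}$ is an ideal of $O$, and
$B'=\R[[z]]+\mathfrak c$. The $S$-module $O/\mathfrak c$ is an extension of
$S$ by $S$, so it is free of rank two.

We claim that one may assume
\begin{equation}\label{two}
O/\mathfrak c=O_1/z^{g-1}O_1,
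\end{equation}
where $O_1$ is a product of some factors of $O$ with $\sum e_i=2$.

If $g\ge3$, this is automatic. Indeed, $O/\mathfrak c$ is a product of rings
$\R[t_i]/(t_i^{n_i})$, each free over $S$. As an $\R[z]$-module, such a ring
is a sum of $e_i$ cyclic modules whose lengths differ by at most one. These
lengths belong to $\{0,g-1\}$, so they are all equal.

If $g=2$, then $\mathfrak c$ has codimension two and contains $z$. Thus
$V_0=V_1$ is the kernel either of a difference $f(a_i)-f(a_j)$, or of a
derivative $f'(a_i)$ with $e_i\ge2$. Let $b_1=1,b_2,\dots,b_{m-1}\in B$
represent a basis of $V_0$. Modulo $z^3$, the algebra $F$ is spanned by $1$,
the $zb_j$, and the $z^2b_j$. For a splitting $z_s$, the functional defining
$V_0$ is a limit of multiples of $f(x_s)-f(\tilde x_s)$, where $x_s$ and
$\tilde x_s$ are roots of $z_s$. Choose functions $b_{j,s}\to b_j$ with equal
values at these two roots, and with $b_{1,s}=1$. They span a subalgebra modulo
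$z_s$. Hence $1$, the $z_sb_{j,s}$, and the $z_s^2b_{j,s}$ span an algebra
modulo $z_s^3$. These algebras tend to $F$. They belong to Case II with $g=2$
and all $e_i=1$, so they satisfy (\ref{two}). This proves the claim.

Now $O_1$ consists either of two branches with the coordinate $z$, or of one
branch with $z=t^2$ (after changing the sign of $z$ if necessary). Put
$y=(1,0)$ in the first case and $y=t$ in the second. Write
$$f|_{O_1}=\alpha_f(z)+h_f(z)\,y .$$
For a smooth function $f$, the function $h_f$ equals $f_1(z)-f_2(z)$ or
$(f(t)-f(-t))/2t$. In both cases the equation $h_f(s)=0$ with a small $s>0$
is the condition of a chord. Let $c_j(f)$ be the Taylor coefficients of $h_f$.

By (\ref{two}), $B'=\{b:z^{g-1}\mid h_b\}$. Multiplying $\lambda$ by a unit,
we obtain $\lambda(b)=h_b-z^{g-1}\mu(b)$ for a linear functional $\mu$ on
$O/zO$. On the algebra $\R+zO$ put $D(f)=\mu\bigl((f-f(a_1))/z\bigr)$. We have
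$c_0=0$ on this algebra, and $F$ is its subspace given by
\begin{equation}\label{eqF}
c_1=\dots=c_{g-1}=0,\qquad c_g-D=0 .
\end{equation}
Let $G_s\subset\R+zO$ be given by
$$c_1=\dots=c_{g-2}=0,\qquad c_{g-1}+sD=0 .$$
The first $g-2$ equations define an algebra. On it, both $c_{g-1}$ and $D$
satisfy the Leibniz rule at $a_1$. For $c_{g-1}$ this follows from
$$h_{f\tilde f}=\alpha_fh_{\tilde f}+\alpha_{\tilde f}h_f
+\epsilon h_fh_{\tilde f},\qquad \epsilon\in\{0,1\},$$
and from $2g-2\ge g$. So $G_s$ is a jet algebra. On $G_s$ we have
$$s^{-g}h_f(s)=s^{-g}\Bigl(h_f(s)-\sum_{j<g}c_j(f)s^j\Bigr)-D(f),$$
and the functional on the right tends to $c_g-D$. Comparing with (\ref{eqF}),
we see that $F$ is the limit of the decomposable algebras
$G_s\cap\{h_f(s)=0\}$.

\subsection{Case III}
The module $O/\R[[z]]$ is free of rank two. The elementary divisors of its
submodule $B/\R[[z]]$ are $(z,z^2)$, $(z^2,z^2)$, or $(z,z^3)$. Therefore
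\begin{equation}\label{pq}
F=\R[z]+\R[z]\,p(z)u+q(z)O,
\end{equation}
where $1$ and $u$ are independent modulo $z$, and $(p,q)$ is $(z^2,z^3)$,
$(z^3,z^3)$, or $(z^2,z^4)$. Formula (\ref{pq}) defines an algebra whenever
$p\mid q\mid p^2$. Modulo $q(z)$, it has the basis consisting of the $z^i$
with $i<\deg q$ and the $z^ip(z)u$ with $i<\deg q-\deg p$.

First replace $z$ by a splitting. We may thus assume that there are three
branches, with $z$ a coordinate on each. Then replace $(p,q)$, respectively,
by
$$\bigl(z(z-s),\,z^2(z-s)\bigr),\quad
\bigl(z^2(z-s),\,z^2(z-s)\bigr),\quad
\bigl(z(z-s),\,z^2(z-s)^2\bigr).$$
The resulting algebras tend to $F$. Their supports consist of three points
with $z=0$ and three points with $z=s$. Since they contain $z$, they are
decomposable.

\subsection{Case IV}
Modulo $z^3$, the algebra $F$ is spanned by
\begin{equation}\label{zyw}
1,\quad z,\quad zy,\quad z^2,\quad z^2y,\quad z^2w,
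\end{equation}
where $y\in B$, $V_0=\langle1,y\rangle$, and $V_1=\langle1,y,w\rangle$.
Conversely, (\ref{zyw}) spans an algebra of codimension six whenever $z$ has
zeros of total order four, the functions $1,y,w$ are independent modulo $z$,
and $y^2\in\langle1,y,w\rangle$ modulo $z$. We deform the triple $(z,y,w)$
subject to these conditions.

If $1,y,y^2$ are dependent modulo $z$, then $y$ satisfies a quadratic equation
with real roots. After an affine change of $y$ we have $y^2\equiv0$ or
$y^2\equiv y$ modulo $z$. We reduce the first possibility to the second, and
the second to the independent case.

{\it Suppose that $y^2\equiv0$.} Leave unchanged the branches on which $z$
divides $y$. On any other branch there is a coordinate $\tau$ with
$y=\pm\tau^d$ and $z=\tau^e\theta$, where $\theta(0)\ne0$ and $d<e\le2d$.
Replace $\tau^d$ by a monic polynomial $Q_s$ with $d$ simple real roots
tending to $0$, and put $y_s=\pm Q_s$. Choose $\eta=\eta(s)>0$ tending to $0$,
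and so small that $y_s-\eta$ has $d$ simple real roots on each of these
branches. Let $z_s$ be the product of $\theta Q_s$ and $e-d$ of the monic
linear factors of $y_s-\eta$. Then $y_s(y_s-\eta)\equiv0$ modulo $z_s$ on all
branches. So the triple $(z_s,y_s,w)$ satisfies our conditions, and $y_s/\eta$
is idempotent modulo $z_s$.

{\it Suppose that $y^2\equiv y$.} Put $y_s=y+s(2y-1)w$ and $w_s=w+sw^2$. Since
$(2y-1)^2\equiv1$, we have $y_s^2-y_s\equiv sw_s$. So the triple $(z,y_s,w_s)$
satisfies our conditions, and $1,y_s,y_s^2$ are independent modulo $z$.

{\it Suppose that $1,y,y^2$ are independent.} Take $w=y^2$. Split $z$, and
perturb $y$ so that its values $y_1,\dots,y_4$ at the four roots are distinct.
The algebra (\ref{zyw}) is now one of those in Lemma \ref{second}, case (a),
with $v_i=(1,y_i)$. Hence it is equilevel. \done{\ref{main}(1)}

\section{A twelvefold point. Proof of Theorem \ref{knot}}\label{twelve}

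Let $L$ be the space of trigonometric polynomials of a large degree, and put
$M=\dim L$. Let $X\subset L^3$ be the set of maps $\kappa$ for which there are
twelve points $a_i$ with the following properties:
\begin{itemize}
\item $\kappa(a_1)=\dots=\kappa(a_{12})$;
\item the velocities $v_i=\kappa'(a_i)$ are pairwise non-proportional, and lie
by threes in four planes $\Pi_1,\dots,\Pi_4$;
\item no three of these planes have a common line, and no $v_i$ lies in two of
them.
\end{itemize}
The points depend on $12$ parameters, their common image on $3$, the planes on
$8$, and the velocities in these planes on $24$. The maps with prescribed
$1$-jets at the twelve points form an affine space of dimension $3M-72$. For a
given $\kappa$, the collections $(a_i)$ are isolated, because the velocities
are non-proportional. Hence
$$\dim X=12+3+8+24+3M-72=3M-25 .$$

Let $\kappa\in X$. By Theorem \ref{mult}(1), the algebra $F(a,V)$ of the
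twelvefold point is equilevel. It contains $\kappa$ and has codimension $20$.
Each pair of planes $\Pi_p,\Pi_q$ gives a relation
$\lambda^{pq}\in\R^{12}$ between the squares of their six vectors. These
vectors span $\R^3$, so we can write
$\sum\lambda_i^{pq}\kappa''(a_i)=\sum\mu_iv_i$, with both sums taken over
these six branches. Lemma \ref{second} gives an equilevel algebra $G_{pq}$
containing $\kappa$.

The six vectors $\lambda^{pq}$ are linearly independent. Indeed, let $e_{pq}$
span $\Pi_p\cap\Pi_q$, and normalize $\lambda^{pq}$ to equate the two
expansions of $e_{pq}^2$. A relation $\sum c_{pq}\lambda^{pq}=0$, restricted
to the $p$-th triple, gives $\sum_{q\ne p}\pm c_{pq}e_{pq}^2=0$. The three
vectors $e_{pq}\in\Pi_p$ are pairwise non-proportional, so all $c_{pq}$
vanish.

It follows that the intersection of $F(a,V)$ and the six algebras $G_{pq}$ has
codimension $26$. A smallest equilevel algebra containing $\kappa$ would lie
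in this intersection. By Lemma \ref{basic}(2), $\kappa$ would then belong to
$$Y=\bigcup_{F\in\CD_{26}}(F\cap L)^3 .$$
But $\dim Y\le52+3(M-26)=3M-26<\dim X$. So $X\setminus Y$ has codimension
$25$, and all its elements have the required property. \done{\ref{knot}}

\section{Fibers of the resolution. Proof of Theorem \ref{res}}\label{fibers}

Let $\mathcal A$ be the compact space of all proper equilevel algebras
containing $\kappa$. For a closed subset $\mathcal U\subset\mathcal A$, let
$\Delta(\mathcal U)$ be its order complex, with the topology induced from the
join of the spaces $\CD_p$. Thus $\lozenge(\kappa)=\Delta(\mathcal A)$.

The algebras of codimension one are given by the conditions $f(a)=f(b)$ or
$f'(a)=0$. Call their finite intersections {\em elementary}. These are
equilevel by Lemma \ref{basic}(1). The set $\mathcal Q\subset\mathcal A$ of
elementary algebras containing $\kappa$ is finite, because infinitely many
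such conditions would give algebras of unbounded codimension. It is nonempty
and has a smallest element, so $\Delta(\mathcal Q)$ is a cone.

For $F\in\mathcal A$, let $F^\flat$ be the intersection of all algebras of
codimension one containing $F$. By Lemma \ref{basic}(2), $F^\flat$ belongs to
$\mathcal Q$. It is the smallest elementary algebra containing $F$. For a
discrete poset, such a closure operation gives a deformation retraction
\cite{Q}. Our operation need not be continuous, so we use cohomology with
compact supports instead.

\begin{lemma}\label{poset}
Let $\mathcal U\subset\mathcal A$ be a closed subset that contains, with every
algebra, all larger algebras of $\mathcal A$. Then
$H_c^*\bigl(\Delta(\mathcal U)\setminus
\Delta(\mathcal U\cap\mathcal Q)\bigr)=0$.
\end{lemma}

\pf We use induction on the largest codimension $p$ occurring in $\mathcal U$.
For $p\le1$ the difference is empty. Let $\mathcal U'\subset\mathcal U$
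consist of the algebras of codimension less than $p$. By the induction
hypothesis for $\mathcal U'$, it is enough to prove that $H^*_c(Z)=0$, where
$$Z=\Delta(\mathcal U)\setminus
\bigl(\Delta(\mathcal U')\cup\Delta(\mathcal U\cap\mathcal Q)\bigr).$$
Taking the vertex of codimension $p$ defines a continuous map
$Z\to\mathcal U\cap\CD_p$. For $F$ in the target, let $\mathcal A_F$ be the
set of algebras of $\mathcal A$ that strictly contain $F$. The induction
hypothesis applies to $\mathcal A_F$.

If $F$ is elementary, the fiber over $F$ is the product of an open interval
and $\Delta(\mathcal A_F)\setminus\Delta(\mathcal A_F\cap\mathcal Q)$. Its
group $H_c^*$ is zero.

If $F$ is not elementary, the fiber is the open cone over
$\Delta(\mathcal A_F)$. Its group $H^*_c$ is the reduced cohomology of
$\Delta(\mathcal A_F)$, shifted by one. By induction, we may replace this
complex by $\Delta(\mathcal A_F\cap\mathcal Q)$, which is a cone with vertex
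$F^\flat$. So the group is again zero.

The Leray spectral sequence with compact supports gives $H_c^*(Z)=0$.
\done{\ref{poset}}

For $\mathcal U=\mathcal A$, the lemma shows that $\lozenge(\kappa)$ has the
cohomology of the cone $\Delta(\mathcal Q)$. \done{\ref{res}}

\begin{thebibliography}{99}

\bibitem{BCR} J.~Bochnak, M.~Coste, and M.-F.~Roy, {\it Real algebraic
geometry}, Springer, Berlin, 1998.

\bibitem{Bo} S.~Bozlee, {\it Close connectedness of the moduli stack of
reduced curves}, arXiv:2604.03930.

\bibitem{CEVV} D.~Cartwright, D.~Erman, M.~Velasco, and B.~Viray, {\it Hilbert
schemes of 8 points}, Algebra Number Theory 3 (2009), 763--795.

\bibitem{GLTU} R.~Gr\"onkvist, E.~Leffler, A.~Torstensson, and V.~Ufnarovski,
{\it Describing subalgebras of ${\mathbb K}[x]$ using derivatives},
arXiv:2107.11916.

\bibitem{Is} S.~Ishii, {\it Moduli of subrings of a local ring}, J. Algebra 67
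(1980), 504--516.

\bibitem{LS} P.~Leviant and E.~Shustin, {\it Morsifications of real plane
curve singularities}, arXiv:1703.05510.

\bibitem{Mu} D.~Mumford, {\it Pathologies IV}, Amer. J. Math. 97 (1975),
847--849.

\bibitem{Pi} H.~Pinkham, {\it Deformations of algebraic varieties with
${\mathbb G}_m$ action}, Ast\'erisque 20 (1974).

\bibitem{Q} D.~Quillen, {\it Homotopy properties of the poset of nontrivial
$p$-subgroups of a group}, Adv. Math. 28 (1978), 101--128.

\bibitem{Raz} O.E.~Raz, {\it Configurations of lines in space and
combinatorial rigidity}, arXiv:1607.04083.

\bibitem{St13} J.~Stevens, {\it Simple curve singularities}, arXiv:1306.4612.

\bibitem{St25} J.~Stevens, {\it Non-smoothable curve singularities},
arXiv:2504.00854.

\bibitem{V90} V.A.~Vassiliev, {\it Cohomology of knot spaces}, in Theory of
Singularities and its Applications (V.I.~Arnold, ed.), Amer. Math. Soc.,
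Providence, 1990, 23--69.

\bibitem{V} V.A.~Vassiliev, {\it Equilevel algebras}, arXiv:2503.19343.

\end{thebibliography}
\end{document}
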